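\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Necessary and sufficient conditions for Yaglom's theorem for critical Galton--Watson processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study critical Galton--Watson processes with countably many types, assuming only that the mean matrix is irreducible, aperiodic and positive recurrent. We give a necessary and sufficient condition for the existence of a nontrivial Yaglom limit under the classical normalization, find all possible limit laws, and determine when the survival probability is regularly varying. As a consequence, the theorem of Vatutin, Dyakonova and Topchii holds without its two-sided bounds on the mean matrix, has a converse, and has a counterpart for the index $\alpha=0$. Two examples show that its remaining uniformity conditions cannot simply be omitted.
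\end{abstract}

\section{The process, its mean matrix and the main results}

Let $\bZ(n)=(Z_j(n))_{j\in\mathbb N}$, $n\ge0$, be a Galton--Watson process with types in $\mathbb N=\{1,2,\dots\}$, in which every particle has finitely many children. We write $\Pb_i,\E_i$ when the process starts from one particle of type $i$, and we omit the index when $i=1$. Put $\ip{\mathbf x}{\mathbf y}=\sum_jx_jy_j$ and
\[
F_i(\mathbf s)=\E_i\prod_js_j^{Z_j(1)},\qquad M_{ij}^{(n)}=\E_iZ_j(n),\qquad Q_i(n)=\Pb_i(\bZ(n)\ne\zero).
\]
Let $\mathbf F=(F_i)$, $\bM=(M_{ij})=(M^{(1)}_{ij})$, $\bQ(n)=(Q_i(n))$ and $Q(n)=Q_1(n)$. The following hypothesis is in force throughout.

\begin{itemize}
\item[(i)] The matrix $\bM$ is irreducible, aperiodic, critical and $1$-positive, the last two properties meaning that every sequence $M^{(n)}_{ij}$ has a finite positive limit. Particles of at least one type have two or more children with positive probability.
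\end{itemize}
By \cite{VJ} there are positive vectors $\bu,\bv$ such that
\[
\bM\bu=\bu,\qquad \bv\bM=\bv,\qquad \ip\bv\bu=1,\qquad M_{ij}^{(n)}\to u_iv_j .
\]
We normalize them by $u_1=1$ and set $\beta=1/v_1$.

Vatutin, Dyakonova and Topchii \cite{VDT} use three more conditions, in which $M_i=\sum_jM_{ij}<\infty$ and $|\bZ|=\ip\one\bZ$:
\begin{itemize}
\item[(ii)] $\ip\bv\one<\infty$ and $U:=\sup_iu_i<\infty$;
\item[(iii)] $\sup_iM_i^{-1}\sum_{j>K}M_{ij}\to0$ and $\sup_iM_i^{-1}\E_i\big[|\bZ(1)|;|\bZ(1)|>K\big]\to0$ as $K\to\infty$;
\item[(iv)] $M_{ij}<Cu_iv_j$ and $M^{(m)}_{1j}>cv_j$ for some $m,c,C>0$ and all $i,j$.
\end{itemize}
Let $q(n)=\ip\bv{\bQ(n)}$ and
\[
\Phi(x)=x-\ip\bv{\one-\mathbf F(\one-x\bu)},\qquad 0\le x\le1/U .
\]
Their theorem assumes (i)--(iv) and $\Phi(x)=x^{1+\alpha}\ell(x)$, with $\alpha\in(0,1]$ and $\ell$ slowly varying at zero. It states that $q(n)$ is regularly varying of index $-1/\alpha$, that $Q_i(n)\sim u_iq(n)$, and that for bounded $\bl\ge\zero$
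\begin{equation}\label{old}
\E_i\big[e^{-q(n)\ip\bl{\bZ(n)}}\,\big|\,\bZ(n)\ne\zero\big]\to1-\big(1+\ip\bv\bl^{-\alpha}\big)^{-1/\alpha}.
\end{equation}
These assertions do not depend on how $\bu$ is normalized. The case $\ip\bv\one=\infty$ is left open in \cite{VDT}.

Under (i) alone, $\Phi$ no longer determines the behaviour of the process (Section~\ref{ex}). We replace it by characteristics of a \emph{stopped process}. Start from one particle, and freeze every particle of type $1$ that is born in a generation $n\ge1$: it is recorded, but has no children. Let $\nu$ be the number of frozen particles and $\tau_1,\dots,\tau_\nu$ their generations. Let $\bY(n)$, $n\ge1$, count by type the unfrozen particles of generation $n$, and let
\[
L=\inf\{n\ge1:\bY(n)=\zero\}\le\infty .
\]
Thus $\tau_l\le L$ for all $l$. For $0<x\le1$ define
\[
\Psi(x)=\E(1-x)^\nu-1+x,\qquad \psi(x)=\Psi(x)/x,\qquad D_n(x)=\E\big[(1-x)^\nu;L>n\big].
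\]
We shall see that $\E\nu=1$ and that $\psi$ is continuous and strictly increasing, with $\psi(0+)=0$. The analogue of Slack's condition is
\begin{equation}\label{S}
\Psi\text{ is regularly varying at zero with index }1+\alpha,\quad\alpha\in(0,1].\tag{S}
\end{equation}
Under \eqref{S} we put $\kappa=\beta/\alpha$ and define $a_n$, for large $n$, by $\psi(a_n)=\kappa/n$. The sequence $a_n$ is regularly varying of index $-1/\alpha$.

\begin{theorem}\label{T1}
Assume {\rm(i)} and fix $\bl^0\ge\zero$ with $0<\ip\bv{\bl^0}<\infty$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The law of $Q(n)\ip{\bl^0}{\bZ(n)}$ under $\Pb(\,\cdot\mid\bZ(n)\ne\zero)$ converges weakly to a probability law which is not concentrated at zero.
\item[\rm(b)] Condition \eqref{S} holds and, for some $A\in[1,\infty)$,
\begin{equation}\label{crit}
D_n(Aa_n)/\Psi(a_n)\to A^{1+\alpha}-A .
\end{equation}
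\item[\rm(c)] Condition \eqref{S} holds and $Q(n)/a_n$ has a finite limit.
\end{itemize}
If they hold, then for every $i\in\mathbb N$:

{\rm1)} $Q_i(n)\sim Au_ia_n$;

{\rm2)} for every $\bl\ge\zero$ with $0<\ip\bv\bl<\infty$,
\begin{equation}\label{yag}
\E_i\big[e^{-Q(n)\ip\bl{\bZ(n)}}\,\big|\,\bZ(n)\ne\zero\big]\to1-\big(A^\alpha+\ip\bv\bl^{-\alpha}\big)^{-1/\alpha},
\end{equation}
so that the limit law has mass $1-1/A$ at zero.

Moreover, {\rm(b)} holds with $A=1$ if and only if \eqref{S} holds and
\begin{equation}\label{short}
\Pb(L>n)=o(a_n/n).
\end{equation}
In this case \eqref{yag} is also valid when $\ip\bv\bl=\infty$.
\end{theorem}

Thus \eqref{S} and \eqref{short} are necessary and sufficient for the usual limit law, the one on the right of \eqref{old}. The next theorem also covers survival probabilities that are much larger than $a_n$.

\begin{theorem}\label{T2}
Assume {\rm(i)}, \eqref{S} and $\Pb(L<\infty)=1$. For large $n$ the equation
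\begin{equation}\label{y}
\Psi(y)=\frac{\beta y}{\alpha n}+D_n(y)
\end{equation}
has a unique root $y_n\in(0,1)$. The sequence $Q(n)$ is regularly varying if and only if $y_n$ is, and in that case $Q_i(n)\sim u_iy_n$ for every $i$.
\end{theorem}

If $\Pb(L=\infty)>0$, then $Q(n)$ has a positive limit, so this case is of no interest here.

To return to $\Phi$, let $W=\ip\bu{\bZ(1)}$ and consider the following condition: for some $m_0\in\mathbb N$ and $c,C>0$,
\begin{equation}\label{U}
\inf_i\frac{M^{(m_0)}_{i1}}{u_i}\ge c,\qquad \sup_i\frac{\sum_jM^{(m_0)}_{ij}}{u_i}\le C,\qquad \lim_{K\to\infty}\sup_i\frac{\E_i[W;W>K]}{u_i}=0.\tag{U}
\end{equation}
It implies $U<\infty$, because $u_i=\E_iW\le K+u_i/2$ for a suitable $K$. Put $V(x)=\int_x^{1/U}dy/\Phi(y)$ for $0<x\le1/U$, and $V(x)=0$ for $1/U<x\le\infty$.

\begin{theorem}\label{T3}
Conditions {\rm(i)--(iii)} imply \eqref{U}. Under {\rm(i)} and \eqref{U} the following assertions hold.

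{\rm1)} $\Psi(x)\sim\beta\Phi(x)$ as $x\to0$, $Q_i(n)\sim u_iq(n)$ uniformly in $i$, and $V(q(n))\sim n$.

{\rm2)} Statement {\rm(a)} of Theorem~\ref{T1} holds if and only if $\Phi$ is regularly varying at zero with index $1+\alpha$ for some $\alpha\in(0,1]$. In this case $q(n)\sim a_n$, and \eqref{old} holds for every $\bl\ge\zero$.

{\rm3)} If $\Phi(x)=x\ell(x)$ with $\ell$ slowly varying at zero, then for every $i$, every $t>0$ and every bounded $\bl\ge\zero$, $\bl\ne\zero$,
\[
\Pb_i\Big(\ell(q(n))\,V\big(1/\ip\bl{\bZ(n)}\big)\le t\,\Big|\,\bZ(n)\ne\zero\Big)\to1-e^{-t}.
\]
\end{theorem}

\textbf{Remarks.} 1. The assumption of $1$-positivity is itself necessary. For a critical irreducible matrix that is not $1$-positive, $\E[Q(n)Z_j(n)\mid\bZ(n)\ne\zero]=M^{(n)}_{1j}\to0$ for every $j$.

2. We have $\Pb(L>n)\le\E|\bY(n)|$, and the right side is a row sum of a taboo power of $\bM$. So \eqref{short} can often be checked from the mean matrix.

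3. Suppose that $\sigma^2:=\sum_iv_i\E_i\big[W^2-\sum_ju_j^2Z_j(1)\big]<\infty$. Then $\Psi(x)\sim\beta\sigma^2x^2/2$ under (i) alone (Lemma~\ref{Lid}). Hence Kolmogorov's estimate $Q_i(n)\sim2u_i/(\sigma^2n)$ and the exponential limit law hold if and only if $n^2\Pb(L>n)\to0$.

4. We do not treat normalizations other than $Q(n)$ in Theorem~\ref{T1}, and the nonlinear limit theorem for $\alpha=0$ is proved only under \eqref{U}.

\medskip
For one type, Slack proved that regular variation is sufficient \cite{Sl68} and necessary \cite{Sl72} for a nondegenerate Yaglom limit. Nagaev and Wachtel \cite{NW} found the limit theorem for $\alpha=0$, and part 3) of Theorem~\ref{T3} extends their result. Finitely many types were treated by Vatutin \cite{V77}, who also proved necessity, and by Goldstein and Hoppe \cite{GH}. For countably many types, the linear-fractional case is due to Sagitov \cite{Sa13}. De Raph\'elis \cite{dR} obtained Kolmogorov's estimate under a second moment condition and tail conditions on the stopped process.

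General type spaces, in continuous time, were studied by Hering and Hoppe \cite{HH} and recently by Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}. These works require the mean semigroup to converge uniformly in the initial type. The paper \cite{CKM} also requires a uniform moment of order $1+\delta$, and it leaves the case $\alpha=0$ open. In the supercritical case, a sharp criterion under positive recurrence alone was found by Andr\'e and Duchamps \cite{AD}.

Stopping at a fixed type is a known device; see \cite{Mi,dR,Sa13}. It turns the particles of type $1$ into a Crump--Mode--Jagers process. The influence of long life lengths on critical age-dependent processes, including the appearance of a new regime when \eqref{short} fails, was studied by Vatutin \cite{V79}, Topchii \cite{T82,T84,T87} and Sagitov \cite{Sa21}. Formula \eqref{key} below is a version of Sagitov's limit theorem \cite{Sa95}. The sufficiency parts of Theorems~\ref{T1} and~\ref{T2} overlap with these works, and we claim no priority for the cases they cover. What we believe to be new is that the conditions are necessary as well as sufficient, with no uniformity in the type and no prior assumption on the joint law of $\nu$ and $L$, together with Theorem~\ref{T3} and the second example of Section~\ref{ex}.

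Section~\ref{s2} collects the properties of the stopped process. In Section~\ref{s3} we approximate Laplace transforms by solutions of a differential equation. This is done without assuming regular variation, which is what makes the converse possible. Theorems~\ref{T2}, \ref{T1} and \ref{T3} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}, and Section~\ref{ex} contains the examples. Standard facts on regular variation (uniform convergence, inversion and Karamata's theorem) are used as in \cite[Ch.~1]{BGT}.

\section{Properties of the stopped process}\label{s2}

The matrix $P_{ij}=M_{ij}u_j/u_i$ is stochastic, irreducible and aperiodic, and has stationary law $\pi_j=u_jv_j$. Let $(X_n)$ be the corresponding Markov chain, with laws $\mathsf P_i$, and let $T=\min\{n\ge1:X_n=1\}$. Summation over the paths that avoid type $1$ gives
\begin{equation}\label{taboo}
\E_i\#\{l:\tau_l=n\}=u_i\mathsf P_i(T=n),\qquad \E_iY_j(n)=\frac{u_i}{u_j}\mathsf P_i(X_n=j,T>n).
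\end{equation}
Therefore $\E_i\nu=u_i$, and $f(n):=\E\#\{l:\tau_l=n\}$ is a probability distribution with mean $1/\pi_1=\beta$. Its renewal sequence is $M^{(n)}_{11}$, which is at most $1$ and tends to $1/\beta$. The cycle formula for $\pi$ and the identity $\bv\bM^n=\bv$ give
\begin{equation}\label{occ}
\sum_{n\ge1}\E Y_j(n)=\beta v_j\quad(j\ne1),\qquad M^{(n)}_{1j}\le\beta v_j\quad(j\ge1).
\end{equation}

\begin{lemma}\label{Lbasic}
Let $\bl\ge\zero$, $\ip\bv\bl<\infty$ and $i\in\mathbb N$.

{\rm1)} $\Pb_i(L>n)\le C_i\Pb(L>n)$ for a constant $C_i$, and $\E_i\ip\bl{\bY(n)}\to0$.

{\rm2)} $\Pb(\nu\ge2)>0$, and $\ip\bl{\bZ(n)}\to0$ $\Pb$-a.s.

{\rm3)} If $\Pb(L<\infty)=1$, then $Q_i(n)\to0$.
\end{lemma}

\begin{proof}
For $i\ne1$, by \eqref{occ} there is an $m$ with $c_i:=\Pb(Y_i(m)\ge1)>0$. Then
\[
\Pb(L>n+m)\ge c_i\Pb_i(L>n),\qquad \E\ip\bl{\bY(n+m)}\ge c_i\E_i\ip\bl{\bY(n)}.
\]
Since $\sum_n\E\ip\bl{\bY(n)}<\infty$, this proves 1).

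With positive probability some particle of the stopped process has two children. Each of them is of type $1$ or has a descendant of type $1$ with positive probability. So $\Pb(\nu\ge2)>0$. The particles of type $1$ thus form a nondegenerate critical Galton--Watson tree with offspring number $\nu$, and this tree is a.s.\ finite. Hence the whole population consists of finitely many stopped processes. In each of them $\sum_n\ip\bl{\bY(n)}<\infty$ a.s., and under the assumption of 3) each of them dies out. This gives 2) and 3).
\end{proof}

For $x_1,\dots,x_k\in[0,1]$ put
\[
\rho(x_1,\dots,x_k)=\prod_l(1-x_l)-1+\sum_lx_l .
\]
If all $x_l\le b$, the partial derivatives of $\rho$ lie in $[0,1-(1-b)^{k-1}]$. Also $0\le\rho\le\min\{\sum_lx_l,\sum_{l<l'}x_lx_{l'}\}$, and $\Psi(x)=\E\rho(x,\dots,x)$ with $\nu$ arguments.

The formula $\psi(x)=\sum_{k\ge1}\Pb(\nu>k)\big(1-(1-x)^k\big)$ shows that $\psi$ is continuous, concave and strictly increasing, and that $\psi(0+)=0$. Consequently
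\begin{equation}\label{conc}
\min(z,1)\le\frac{\psi(zx)}{\psi(x)}\le\max(z,1),\qquad \Psi'(x)=\E\big[\nu\big(1-(1-x)^{\nu-1}\big)\big]\le2\psi(x).
\end{equation}

\begin{lemma}\label{Ltail}
For $0<x\le1/2$ and $0<\varepsilon\le1$ we have $\Pb(L>n)\le\varepsilon\Psi(x)+16^{1/\varepsilon}D_n(x)$.
\end{lemma}

\begin{proof}
The variable $(1-\varepsilon x)^\nu-1+\varepsilon x\nu$ is nonnegative, and is at least $1$ when $\nu\ge2/(\varepsilon x)$. So this event has probability at most $\Psi(\varepsilon x)\le\varepsilon\Psi(x)$. On its complement $(1-x)^\nu\ge16^{-1/\varepsilon}$.
\end{proof}

The process is extinct at time $n\ge1$ exactly when $L\le n$ and no frozen particle has a descendant at time $n$. Hence, with $Q(0)=1$,
\begin{equation}\label{Qeq}
Q_i(n)=1-\E_i\Big[\prod_{l\le\nu}\big(1-Q(n-\tau_l)\big);L\le n\Big].
\end{equation}
Put $B_n(x)=\Psi(x)-D_n(x)$. This function is nondecreasing both in $x$ and in $n$.

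\begin{lemma}\label{Lcomp}
Let $1\le m\le n$ and $g_1,\dots,g_m\in(0,1]$.

{\rm1)} If $Q(n-k)\le g_k$ for $1\le k\le m$, then $Q(n)\le\sum_{k\ge1}f(k)g_{k\wedge m}-B_m(\min_kg_k)$.

{\rm2)} If $Q(n-k)\ge g_k$ for $1\le k\le m$, then $Q(n)\ge\sum_{k\ge1}f(k)g_{k\wedge m}-B_n(\max_kg_k)$.
\end{lemma}

\begin{proof}
Put $x_l=g_{\tau_l\wedge m}$. For every $p\ge1$,
\[
1-\E\Big[\prod_l(1-x_l);L\le p\Big]=\sum_kf(k)g_{k\wedge m}-\E\rho(x_1,\dots,x_\nu)+\E\Big[\prod_l(1-x_l);L>p\Big].
\]
The last two terms together lie between $-B_p(\max g_k)$ and $-B_p(\min g_k)$. In case 1), \eqref{Qeq} shows that $Q(n)$ is at most the left side with $p=m$. In case 2), since $Q$ is nonincreasing, $Q(n)$ is at least the left side with $p=n$.
\end{proof}

\section{Limit theorem for Laplace transforms}\label{s3}

Fix $\bl\ge\zero$ with $\Lambda:=\ip\bv\bl\in(0,\infty)$, and write $w_i(k;d)=1-\E_ie^{-d\ip\bl{\bZ(k)}}$.

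\begin{lemma}\label{Lflow}
Let $n\to\infty$ along an infinite set of integers, and let $0<d_n\to0$.

{\rm1)} Suppose that $n\psi(d_nz)/\beta\to g(z)<\infty$ for all $z>0$. Then $w_i(n;d_n)/d_n\to u_ix(1)$ for every $i$, where $x(\cdot)$ is the unique solution of
\begin{equation}\label{ode}
x'(t)=-x(t)g(x(t)),\qquad x(0)=\Lambda .
\end{equation}

{\rm2)} If $n\psi(d_n)\to\infty$, then $w_1(n;d_n)/d_n\to0$.
\end{lemma}

\begin{proof}
Write $d=d_n$ and $w(k)=w_1(k;d)$, with $w(k)=0$ for $k<0$. By \eqref{occ}, $w(k)\le Cd$, where $C=\beta\Lambda$. Put $\Pi_k=\prod_l(1-w(k-\tau_l))$. The branching property gives
\begin{equation}\label{weq}
w_i(k;d)=\E_i[1-\Pi_k]+\E_i\big[\big(1-e^{-d\ip\bl{\bY(k)}}\big)\Pi_k\big],\qquad k\ge1.
\end{equation}
For $i=1$ denote the last term by $b(k)$, and set
\[
r(k)=\E\rho\big(w(k-\tau_1),\dots,w(k-\tau_\nu)\big)\in[0,\Psi(Cd)],\qquad b(0)=1-e^{-d\lambda_1}.
\]
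Note that $r(0)=0$. Then $w(k)=\sum_jf(j)w(k-j)+b(k)-r(k)$ for all $k\ge0$, and so
\begin{equation}\label{ren}
w(k)=\sum_{j=0}^kM_{11}^{(k-j)}b(j)-\sum_{j=0}^kM_{11}^{(k-j)}r(j).
\end{equation}

We have $\Pi_j\ge(1-Cd)^\nu\to1$. Hence $b(j)/d$ is bounded by, and converges to, $\E\ip\bl{\bY(j)}$ for $j\ge1$ and $\lambda_1$ for $j=0$. By \eqref{occ} these limits have sum $\beta\Lambda$, so the convergence holds in $\ell^1$. Therefore
\begin{equation}\label{lin}
d^{-1}\sum_{j=0}^kM_{11}^{(k-j)}b(j)\to\Lambda\qquad\text{as }d\to0\text{ and }k\to\infty\text{ jointly}.
\end{equation}

1) Put $G(z)=zg(z)$ and $G(0)=0$. By \eqref{conc}, the functions $n\Psi(dz)/(\beta d)$ are uniformly Lipschitz on bounded intervals. So they converge to $G$ locally uniformly, $G$ is locally Lipschitz, and \eqref{ode} has a unique solution. Also $r(j)=O(d/n)$ uniformly in $j$. Define
\[
x_n(t)=\Lambda-\frac1{\beta d}\sum_{j\le tn}r(j),\qquad0\le t\le1 .
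\]
Since $\sum_{j\le n}|M^{(j)}_{11}-1/\beta|=o(n)$, relations \eqref{ren} and \eqref{lin} give, for each $\varepsilon>0$,
\begin{equation}\label{close}
\sup_{\varepsilon\le t\le1}\big|w(\lfloor tn\rfloor)/d-x_n(t)\big|\to0 .
\end{equation}
Further, $|x_n(t)-x_n(s)|=O(|t-s|+1/n)$. So every subsequence has a further subsequence along which $x_n$ converges uniformly to a Lipschitz function $x\ge0$.

Fix $0<\delta<t\le1$ and let $k=\lfloor tn\rfloor$. We use the bound on the derivatives of $\rho$, and separate the indices with $\tau_l\le\delta n$ from the others. This gives
\[
|r(k)-\Psi(w(k))|\le\Psi'(Cd)\max_{0\le j\le\delta n}|w(k-j)-w(k)|+Cd\sum_{j>\delta n}f(j).
\]
By \eqref{conc} and \eqref{close}, the first term is $(O(\delta)+o(1))\,d/n$. The second term is $o(d/n)$, because $f$ has a finite mean. As $\delta$ is arbitrary, $nr(\lfloor tn\rfloor)/(\beta d)\to G(x(t))$ along the subsequence. By bounded convergence, $x(t)=\Lambda-\int_0^tG(x(s))\,ds$.

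Thus the whole sequence $x_n$ converges to the solution of \eqref{ode}, and $w(n-j)/d\to x(1)$ for each fixed $j$. Now take $k=n$ in \eqref{weq}. The last term is $o(d)$ by Lemma~\ref{Lbasic}. The ratio $(1-\Pi_n)/d$ is at most $C\nu$ and tends a.s.\ to $\nu x(1)$. Since $\E_i\nu=u_i$, part 1) follows.

2) We may pass to a subsequence along which $w(n)/d$ converges. Fix $K>0$ and put $N=\lfloor K/\psi(d)\rfloor$. Then $N\to\infty$ and $N=o(n)$. By \eqref{conc} and Helly's theorem, along a further subsequence $N\psi(dz)/\beta\to g(z)$, where
\[
K\min(z,1)\le\beta g(z)\le K\max(z,1).
\]
The proof of 1), with $N$ in place of $n$, shows that $(\beta d)^{-1}\sum_{j\le N}r(j)\to\Lambda-x(1)$. In \eqref{ren} with $k=n$, discard the terms $r(j)$ with $j>N$. This gives $\lim w(n)/d\le x(1)$. Finally $G(x(1))\le\int_0^1G(x(s))\,ds\le\Lambda$, so $x(1)\min(x(1),1)\le\beta\Lambda/K$. Let $K\to\infty$.
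\end{proof}

Under \eqref{S} we may take $d_n=a_n$ and $g(z)=z^\alpha/\alpha$. Then $x(t)^{-\alpha}=\Lambda^{-\alpha}+t$, and we obtain
\begin{equation}\label{key}
1-\E_ie^{-a_n\ip\bl{\bZ(n)}}\sim u_ia_n\big(1+\ip\bv\bl^{-\alpha}\big)^{-1/\alpha}.
\end{equation}
No assumption on $L$ is needed for this. The left side is at most $Q_i(n)$, and $\ip\bv\bl$ can be arbitrarily large. Hence
\begin{equation}\label{low}
\liminf_{n\to\infty}Q(n)/a_n\ge1 .
\end{equation}

\section{Proof of Theorem \ref{T2}}\label{s4}

\textbf{Step 1. The equation.} Put $\Gamma_n(x)=\psi(x)-D_n(x)/x-\kappa/n$. This function is continuous and strictly increasing in $x$, nondecreasing in $n$, and negative near $x=0$. Moreover $\Gamma_n(1)=\Pb(\nu=0,L\le n)-\kappa/n>0$ for large $n$. So the root $y_n$ exists, is unique, and is nonincreasing in $n$. Since $\Gamma_n(a_n)\le0$ and $\Gamma_n\to\psi$ pointwise, we have $a_n\le y_n\to0$.

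The difference $\Gamma_n-\psi$ is nondecreasing in $x$. Therefore
\begin{equation}\label{B}
\begin{aligned}
B_n(x)&\ge x\big(\kappa/n+\psi(x)-\psi(y_n)\big)&&\text{if }x\ge y_n,\\
B_n(x)&\le x\big(\kappa/n+\psi(x)-\psi(y_n)\big)&&\text{if }x\le y_n .
\end{aligned}
\end{equation}

Let $g_n\to0$ be regularly varying of index $-\gamma$, with $\liminf g_n/a_n>0$. Then $0\le\gamma\le1/\alpha$, and $g_n/a_n\to\infty$ unless $\gamma=1/\alpha$. Hence
\begin{equation}\label{star}
1/n=O(\psi(g_n)),\qquad 0\le(\kappa-\beta\gamma)/n=o(\psi(g_n)).
\end{equation}

\textbf{Step 2. If $y_n$ is regularly varying, then $Q(n)\sim y_n$.} Let $-\gamma$ be the index. For large $t$ put
\[
g(t)=\int_1^2y_{\lceil st\rceil}\,ds\Big/\int_1^2s^{-\gamma}ds .
\]
This function is nonincreasing and locally absolutely continuous, and $g(n)\sim y_n$. Differentiating $t^{-1}\int_t^{2t}y_{\lceil s\rceil}ds$ shows that $tg'(t)/g(t)\to-\gamma$. Consequently $n(g(n-k)-g(n))/g(n)$ tends to $\gamma k$ for fixed $k$, and is $O(k)$ uniformly in $k\le(1-\delta)n$ for each $\delta>0$.

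\emph{Upper bound.} Fix $\omega>1$, and $\delta\in(0,1)$ with $\omega(1-\delta)^\gamma>1$. Put $h=\omega g$ and $m=m(n)=\lfloor(1-\delta)n\rfloor$. By dominated convergence,
\[
\sum_kf(k)h(n-k\wedge m)=h(n)\big(1+(\beta\gamma+o(1))/n\big).
\]
The ratio $h(n)/y_m$ tends to a limit greater than $1$. So \eqref{B} and \eqref{S} give $B_m(h(n))\ge h(n)\big(\kappa/n+c\,\psi(h(n))\big)$ for some $c>0$ and all large $n$. By \eqref{star} there is an $n_1$ such that $h(t)$ is defined and at most $1$ for $t\ge\delta n_1$, and
\begin{equation}\label{super}
\sum_kf(k)h(n-k\wedge m)-B_m(h(n))\le h(n),\qquad n\ge n_1 .
\end{equation}

By Lemma~\ref{Lbasic} we can choose $n_0$ with $Q(n_0)\le h(n_1)$. We claim that $Q(n_0+n)\le h(n)$ for all $n\ge\delta n_1$. For $n\le n_1$ this follows from monotonicity. For $n>n_1$ it follows by induction: apply part 1) of Lemma~\ref{Lcomp} at time $n_0+n$ with $g_k=h(n-k)\ge h(n)$, $k\le m(n)$, and then use \eqref{super}. Thus $\limsup Q(n)/y_n\le\omega$.

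\emph{Lower bound.} Now fix $\omega\in(0,1)$ and put $h=\omega g$. Choose $K$ such that $\beta_K:=\sum_kf(k)(k\wedge K)>\omega^\alpha\beta$. By \eqref{B},
\begin{align*}
\frac1{h(n)}\Big(\sum_kf(k)h(n-k\wedge K)&-B_n(h(n-K))\Big)-1\\
&\ge\frac{\beta_K\gamma-\kappa+o(1)}n+\big(1-\omega^\alpha+o(1)\big)\psi(y_n)\\
&\ge\big(\beta_K/\beta-\omega^\alpha+o(1)\big)\psi(y_n).
\end{align*}
In the last line we used \eqref{star} and $\gamma/n\le\kappa/(\beta n)\le\psi(y_n)/\beta$. So the left side is nonnegative for all $n\ge n_1$, say.

Choose $n_0\ge n_1$ with $h(n_0)\le Q(K)$. We claim that $Q(n)\ge h(n+n_0)$ for all $n\ge0$. For $n\le K$ this follows from monotonicity. For $n>K$ it follows by induction: apply part 2) of Lemma~\ref{Lcomp} with $m=K$ and $g_k=h(n+n_0-k)$, and use $B_n\le B_{n+n_0}$. Thus $\liminf Q(n)/y_n\ge\omega$.

\textbf{Step 3. If $Q(n)$ is regularly varying, then $y_n\sim Q(n)$.} Let $-\gamma$ be the index. By \eqref{low}, relation \eqref{star} holds with $g_n=Q(n)$. Fix $\eta>0$. Consider integers $N,N',m\to\infty$ with $N'\sim(1+\eta)N$ and $\limsup m/N<1$. Put $J=\{N+1,\dots,N'\}$ and
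\[
\Sigma=\sum_{n\in J}\Big(\sum_kf(k)Q(n-k\wedge m)-Q(n)\Big).
\]
Lemma~\ref{Lcomp} with $g_k=Q(n-k)$ gives
\begin{equation}\label{sand}
\sum_{n\in J}B_m(Q(n))\le\Sigma\le\sum_{n\in J}B_n(Q(n-m)).
\end{equation}

For $k\le m$,
\[
\sum_{n\in J}\big(Q(n-k)-Q(n)\big)=\sum_{j=0}^{k-1}\big(Q(N-j)-Q(N'-j)\big)\in[0,kQ(N-m)].
\]
By dominated convergence, $\Sigma/Q(N)\to\beta(1-(1+\eta)^{-\gamma})$. The ratio $\beta\gamma\sum_{n\in J}Q(n)/(nQ(N))$ has the same limit. In view of \eqref{star},
\begin{equation}\label{Sig}
\Sigma=\kappa\sum_{n\in J}\frac{Q(n)}n+o\big(N\Psi(Q(N))\big).
\end{equation}

Suppose that $y_{N'}\ge\omega Q(N')$ for some $\omega>1$ and infinitely many $N'$. Take $\eta$ with $(1+\eta)^\gamma<\omega$, and put $N=\lfloor N'/(1+\eta)\rfloor$ and $m=\lfloor\sqrt N\rfloor$. There is an $\omega'>1$ such that, for large $N$ and all $n\in J$, we have $y_n\ge y_{N'}\ge\omega'Q(n-m)$. Also $Q(n-m)\sim Q(n)$ uniformly on $J$. By \eqref{B} and \eqref{star}, for some $c>0$,
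\[
B_n(Q(n-m))\le\kappa Q(n)/n-c\Psi(Q(N)),\qquad n\in J.
\]
This contradicts \eqref{sand} and \eqref{Sig}.

Suppose next that $y_m\le\omega Q(m)$ for some $\omega<1$ and infinitely many $m$. Take $\eta$ with $\omega(1+\eta)^{2\gamma}<1$, and put $N=\lceil(1+\eta)m\rceil$ and $N'=\lceil(1+\eta)N\rceil$. There is an $\omega'<1$ such that $y_m\le\omega'Q(n)$ for large $N$ and all $n\in J$. By \eqref{B},
\[
B_m(Q(n))\ge\kappa Q(n)/n+c\Psi(Q(N)),\qquad n\in J,
\]
which again contradicts \eqref{sand} and \eqref{Sig}. Hence $y_n\sim Q(n)$.

\textbf{Step 4. Other initial types.} Let $Q(n)\sim y_n$ be regularly varying, and let $k=\lfloor\delta n\rfloor$ with $0<\delta<1$. By \eqref{Qeq},
\[
1-\E_i(1-Q(n))^\nu\le Q_i(n)\le\Pb_i(L>k)+u_iQ(n-k).
\]
The left side is asymptotic to $u_iQ(n)$. Since $D_k(y_k)\le\Psi(y_k)$, Lemma~\ref{Ltail} with $\varepsilon=1$ gives
\begin{equation}\label{17}
\Pb(L>k)\le17\,\Psi(y_k).
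\end{equation}
So $\Pb_i(L>k)=o(y_n)$ by Lemma~\ref{Lbasic}. Letting $\delta\to0$, we get $Q_i(n)\sim u_iy_n$. \qed

\section{Proof of Theorem \ref{T1}}\label{s5}

\textbf{(b) implies (c), 1), 2) and (a).} Since $D_n(Aa_n)\to\Pb(L=\infty)$, condition \eqref{crit} forces $L<\infty$ a.s. By \eqref{S} and \eqref{crit},
\[
\frac{\Gamma_n(Aa_n)}{\psi(a_n)}=A^\alpha-1-\frac{D_n(Aa_n)}{A\Psi(a_n)}+o(1)\to0 .
\]
Since $\Gamma_n-\psi$ is nondecreasing, $|\psi(Aa_n)-\psi(y_n)|\le|\Gamma_n(Aa_n)|$. Hence $\psi(y_n)\sim\psi(Aa_n)$, and so $y_n\sim Aa_n$. Theorem~\ref{T2} now gives 1) and (c).

Apply Lemma~\ref{Lflow} with $d_n=Q(n)\sim Aa_n$, so that $g(z)=(Az)^\alpha/\alpha$. Then $x(1)=(A^\alpha+\Lambda^{-\alpha})^{-1/\alpha}$. Dividing $w_i(n;Q(n))$ by $Q_i(n)\sim u_iQ(n)$ gives \eqref{yag}. Statement (a) follows from the continuity theorem for Laplace transforms.

\textbf{(c) implies (b).} Let $Q(n)\sim Aa_n$. Then $A\ge1$ by \eqref{low}, and $L<\infty$ a.s.\ because $\Pb(L>n)\le Q(n)$. By Theorem~\ref{T2}, $y_n\sim Aa_n$. So \eqref{y} gives
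\[
D_n(y_n)=(A^{1+\alpha}-A+o(1))\Psi(a_n).
\]
For $0<x<x'\le1$ and all $k$ we have $(1-x)^k-(1-x')^k\le(x'-x)/x$. Together with \eqref{17}, this shows that $D_n(Aa_n)-D_n(y_n)=o(\Psi(a_n))$. This proves \eqref{crit}.

\textbf{(a) implies (c).} We may assume that $\ip\bv{\bl^0}=1$. If $Q(n)$ had a positive limit, the limit law in (a) would be concentrated at zero, by Lemma~\ref{Lbasic}. So $Q(n)\to0$. By (a), the limit
\[
h(z)=\lim_{n\to\infty}\frac{1-\E e^{-zQ(n)\ip{\bl^0}{\bZ(n)}}}{Q(n)},\qquad z>0,
\]
exists, is smooth, and satisfies $0<h\le1$. Part 2) of Lemma~\ref{Lflow} shows that $n\psi(Q(n))$ is bounded. By \eqref{conc} and Helly's theorem, every subsequence of the functions
\[
g_n(z)=n\psi(Q(n)z)/\beta
\]
has a further subsequence that converges on $(0,\infty)$ to a finite, concave, nondecreasing function $g$.

We show that $h$ determines $g$. By part 1) of Lemma~\ref{Lflow}, $h(z)$ is the value at time $1$ of the solution of $x'=-xg(x)$, $x(0)=z$. As $h$ is bounded, $g\not\equiv0$, and then $g>0$ everywhere by \eqref{conc}. Therefore $h(z)<z$ and
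\begin{equation}\label{abel}
\int_{h(z)}^z\frac{dx}{xg(x)}=1,\qquad z>0 .
\end{equation}
It follows that
\[
g(h(z))\le\log\frac z{h(z)}\le g(z).
\]
If $g(0+)>0$, the two outer terms are asymptotically equivalent as $z\to0$. If $g(0+)=0$, then $h(z)/z\to1$, and they are again equivalent, because $g(h(z))\ge g(z)h(z)/z$ by concavity. In both cases
\begin{equation}\label{zero}
g(z)\sim\log\big(z/h(z)\big),\qquad z\to0 .
\end{equation}

Differentiation of \eqref{abel} gives $g(h(z))/g(z)=zh'(z)/h(z)$. So if $g$ and $\tilde g$ are two subsequential limits, then $g/\tilde g$ takes the same value at $z$ and at $h(z)$. The iterates of $h$ tend to $0$, since $h$ is continuous and $h(z)<z$. By \eqref{zero}, $g/\tilde g\to1$ at zero. Hence $g=\tilde g$, and the whole sequence $g_n$ converges to $g$.

We now use the following fact \cite[Ch.~VIII, \S8, Lemma~3]{Fe}. Let $\varphi$ be monotone, $t_n\to\infty$ and $c_{n+1}/c_n\to1$. If $c_n\varphi(t_nz)$ has a finite positive limit for every $z>0$, then $\varphi$ is regularly varying and the limit is a constant times a power of $z$.

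Take $\varphi(t)=\psi(1/t)$, $t_n=1/Q(n)$ and $c_n=n$. We find that $g(z)=cz^\alpha$ and that $\psi$ is regularly varying at zero with index $\alpha$. By \eqref{conc}, $\alpha\in[0,1]$. If $\alpha=0$, then \eqref{abel} gives $h(z)=e^{-c}z$, which is unbounded. So \eqref{S} holds. Finally, $\psi(Q(n))/\psi(a_n)\to\alpha c$, whence $Q(n)/a_n\to(\alpha c)^{1/\alpha}$.

\textbf{The case $A=1$.} Here \eqref{crit} reads $D_n(a_n)=o(\Psi(a_n))$, and $\Psi(a_n)=\kappa a_n/n$. This follows from \eqref{short}, because $D_n\le\Pb(L>n)$. Conversely, it implies \eqref{short}, by Lemma~\ref{Ltail} with arbitrarily small $\varepsilon$. If $\ip\bv\bl=\infty$, apply \eqref{yag} to the truncations of $\bl$ to finitely many coordinates. By monotonicity, the left side of \eqref{yag} for $\bl$ itself tends to $0$, as claimed. \qed

\section{Ratio limit theorem and proof of Theorem \ref{T3}}\label{s6}

For $\bg\in[0,1]^{\mathbb N}$ with $\ip\bv\bg<\infty$ put
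\[
\bH(\bg)=\one-\mathbf F(\one-\bg),\qquad \bR(\bg)=\bM\bg-\bH(\bg).
\]
The coordinate $R_i(\bg)$ is the $\Pb_i$-expectation of $\rho$, evaluated at the numbers $g_j$ attached to the types $j$ of the children. So $\bH$ and $\bR$ are nonnegative and monotone. The map $\bH$ is defined on all of $[0,1]^{\mathbb N}$, and its iterates satisfy $\bH^n(\one)=\bQ(n)$. Also
\begin{equation}\label{vR}
\ip\bv{\bR(\bg)}=\ip\bv\bg-\ip\bv{\bH(\bg)},\qquad\Phi(x)=\ip\bv{\bR(x\bu)} .
\end{equation}
Define $\bg^x$ by $g^x_1=x$ and $g_i^x=1-\E_i(1-x)^\nu$ for $i\ne1$. Then $\bg^x\le x\bu$, and $g_i^x/x\to u_i$ as $x\to0$.

\begin{lemma}\label{Lid}
Under {\rm(i)}, $\Psi(x)=\beta\ip\bv{\bR(\bg^x)}$. If $\sigma^2<\infty$, then $\Psi(x)\sim\beta\sigma^2x^2/2$.
\end{lemma}

\begin{proof}
Conditioning on the first generation gives $H_i(\bg^x)=1-\E_i(1-x)^\nu$ for all $i$. So $\bg^x-\bH(\bg^x)$ has first coordinate $\Psi(x)$, and its other coordinates vanish. The identity now follows from \eqref{vR}. The second claim follows by dominated convergence, since $\rho\le\sum_{l<l'}x_lx_{l'}$, with asymptotic equality as the arguments tend to zero.
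\end{proof}

\begin{lemma}\label{LU}
Conditions {\rm(i)--(iii)} imply \eqref{U}.
\end{lemma}

\begin{proof}
Choose $K$ such that $\sum_{j\le K}M_{ij}\ge M_i/2$ for all $i$. Then
\[
\tfrac12M_i\min_{j\le K}u_j\le u_i\le UM_i .
\]
Hence $\bM\one\le C\bu$, and so $\bM^m\one\le C\bu$ for all $m\ge1$. The third part of \eqref{U} follows from $M_i\le Cu_i$, $W\le U|\bZ(1)|$ and (iii). Finally, choose $m_0$ with $c':=\min_{j\le K}M_{j1}^{(m_0-1)}>0$. Then $M_{i1}^{(m_0)}\ge c'M_i/2\ge c'u_i/(2U)$.
\end{proof}

For the rest of this section we assume \eqref{U}. Its first part says that $P^{(m_0)}_{i1}\ge c$ for all $i$. Hence $\mathsf P_i(T>m_0)\le1-c$, and by Doeblin's theorem
\[
\theta_m:=\sup_i\sum_j|P^{(m)}_{ij}-\pi_j|\to0 .
\]
Put $\epsilon(x)=\inf_K\{xK+\sup_iu_i^{-1}\E_i[W;W>K]\}$. This function is nondecreasing and tends to $0$ as $x\to0$. For $x\le1/U$,
\begin{equation}\label{Rb}
R_i(x\bu)\le\E_i\min\{xW,x^2W^2\}\le\epsilon(x)\,x\,u_i .
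\end{equation}

\begin{lemma}\label{Lgeo}
$\Psi(x)\sim\beta\Phi(x)$ as $x\to0$, and $\Pb(L>n)$ decays at least geometrically.
\end{lemma}

\begin{proof}
Let $e_i=1-g_i^x/(xu_i)\in[0,1]$, so that $e_1=0$. For $i\ne1$ we have $g_i^x=H_i(\bg^x)$, and \eqref{Rb} gives $e_i\le\sum_jP_{ij}e_j+\epsilon(x)$. Iterating this $m_0$ times, we get
\[
\sup_ie_i\le(1-c)\sup_ie_i+m_0\epsilon(x).
\]
Thus, for any $\varepsilon>0$ and all small $x$, we have $(1-\varepsilon)x\bu\le\bg^x\le x\bu$. By Lemma~\ref{Lid},
\[
\beta\Phi((1-\varepsilon)x)\le\Psi(x)\le\beta\Phi(x).
\]
With \eqref{conc} this yields $\Psi(x)\le\beta\Phi(x)\le(1-\varepsilon)^{-2}\Psi(x)$ for small $x$, which is the first claim. The second follows from \eqref{U} and \eqref{taboo}:
\[
\Pb(L>n+m_0)\le\E|\bY(n+m_0)|\le C\,\E\ip\bu{\bY(n)}=C\,\mathsf P_1(T>n)\le C(1-c)^{\lfloor n/m_0\rfloor}.\qedhere
\]
\end{proof}

Write $\|\bg\|=\sup_ig_i/u_i$, and let $\|\bg\|\le1/U$. Since $\|\bH(\bg)\|\le\|\bg\|$, induction based on \eqref{Rb} gives
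\begin{equation}\label{Hm}
\bM^m\bg-m\epsilon(\|\bg\|)\|\bg\|\bu\le\bH^m(\bg)\le\bM^m\bg .
\end{equation}
For any $\bg$ with $\|\bg\|<\infty$, the upper bound in \eqref{Hm} still holds, and
\begin{equation}\label{Mm}
\big|(\bM^m\bg)_i/u_i-\ip\bv\bg\big|\le\theta_m\|\bg\|\qquad\text{for all }i .
\end{equation}
The next lemma extends the case $\mathbf s=\zero$ of the ratio theorem of \cite{VDT}.

\begin{lemma}\label{Lratio}
$Q_i(n)\sim u_iq(n)$ uniformly in $i$, and $q(n)-q(n+1)\sim\Phi(q(n))$.
\end{lemma}

\begin{proof}
Let $x_n=\|\bQ(n)\|$. This sequence is nonincreasing, and it is finite for $n\ge m_0$ by \eqref{U}. By Lemmas~\ref{Lbasic} and~\ref{Lgeo} and dominated convergence, $q(n)\to0$. By \eqref{Hm} and \eqref{Mm},
\[
x_{n+m}\le q(n)+\theta_mx_n,
\]
so $x_n\to0$. Also, for large $n$, \eqref{Hm} gives $q(n+m)\ge q(n)-m\epsilon(x_n)x_n$. Put $r_n=q(n)/x_n\le1$. We show that $r_n\to1$.

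If $r_n\to0$, the displayed inequality forces $x_n$, and hence $Q(n)\le x_n$, to decay geometrically. This is impossible, because part 2) of Lemma~\ref{Lcomp} with $m=1$ gives $Q(n+1)\ge Q(n)(1-\psi(Q(n)))$. So $c_0:=\frac12\limsup r_n\in(0,\frac12]$.

Given $\eta\in(0,\frac12)$, fix $m$ with $\theta_m\le c_0\eta/2$. Let $n$ be so large that $m\epsilon(x_n)\le c_0\eta/2$, and suppose that $r_n\ge c_0$. Then
\[
r_{n+m}\ge\frac{r_n-c_0\eta/2}{r_n+c_0\eta/2}\ge1-\eta\ge c_0,\qquad r_{n+j}\ge r_n-\eta\quad(0\le j\le m).
\]
Iterating, we get $\liminf r_n\ge1-2\eta$. Thus $r_n\to1$.

It follows that $q(n+m)\sim q(n)$ for each fixed $m$. By \eqref{Hm} and \eqref{Mm},
\[
\sup_i|Q_i(n+m)/u_i-q(n)|\le(\theta_m+o(1))q(n).
\]
Letting $m\to\infty$ proves the first claim. By \eqref{vR}, $q(n)-q(n+1)=\ip\bv{\bR(\bQ(n))}$. For any $\varepsilon>0$ and large $n$, this lies between $\Phi((1-\varepsilon)q(n))$ and $\Phi((1+\varepsilon)q(n))$. The second claim follows from Lemma~\ref{Lgeo} and \eqref{conc}.
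\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first sentence is Lemma~\ref{LU}. We have $q(n+1)\sim q(n)$, and hence $\Phi(q(n+1))\sim\Phi(q(n))$. So Lemma~\ref{Lratio} gives $V(q(n+1))-V(q(n))\to1$. Together with Lemmas~\ref{Lgeo} and~\ref{Lratio}, this proves 1).

By Lemma~\ref{Lgeo}, condition \eqref{S} is equivalent to the same condition on $\Phi$, and \eqref{short} then holds automatically. Since $q(n)\sim Q(n)$, part 2) follows from Theorem~\ref{T1}.

We turn to 3). Here $\ell\sim\psi/\beta$, so $\ell(x)\to0$ as $x\to0$. By Karamata's theorem $V$ is slowly varying at zero, and $V(0+)=\infty$. Define $b_n=b_n(t)\to0$ by
\[
V(b_n)=t/\ell(q(n)),
\]
and let $\bg=(1-e^{-b_n\lambda_j})_{j\in\mathbb N}$. We claim that there are constants $m,c_1,c_2>0$ such that, for large $n$,
\begin{equation}\label{two}
c_1b_n\bu\le\bH^m(\bg)\le c_2b_n\bu .
\end{equation}
The upper bound holds for every $m\ge m_0$, by \eqref{U} and the boundedness of $\bl$. For the lower bound, choose $j$ with $\lambda_j>0$ and replace all other coordinates of $\bg$ by zero. The resulting vector $\bg'\le\bg$ satisfies $\ip\bv{\bg'}=\pi_j\|\bg'\|$. It remains to apply \eqref{Hm} and \eqref{Mm} to $\bg'$, with $m\ge m_0$ so large that $\theta_m\le\pi_j/2$.

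Let $k_n^-$ be the largest $k$ with $q(k)\ge2c_2b_n$, and let $k_n^+$ be the smallest $k$ with $q(k)\le c_1b_n/2$. By 1) and the slow variation of $V$,
\[
k_n^\pm\sim V(b_n)=t/\ell(q(n)).
\]
By 1) and \eqref{two}, $\bQ(k_n^+)\le\bH^m(\bg)\le\bQ(k_n^-)$ for large $n$. Applying $\bH^{n-m}$, we get
\[
Q_i(n-m+k_n^+)\le1-\E_ie^{-b_n\ip\bl{\bZ(n)}}\le Q_i(n-m+k_n^-).
\]

If $k\sim t/\ell(q(n))$, then by Lemma~\ref{Lratio}
\[
\log\frac{q(n)}{q(n+k)}\sim\sum_{j=n}^{n+k-1}\ell(q(j)).
\]
The sum is at most $t+o(1)$, since $\ell$ is asymptotic to an increasing function. Hence $q(j)/q(n)$ is bounded away from zero in the range of summation, and by slow variation the sum tends to $t$. Writing $\xi_n=\ip\bl{\bZ(n)}$, we have proved that
\[
\E_i\big[1-e^{-b_n(t)\xi_n}\,\big|\,\bZ(n)\ne\zero\big]\to e^{-t},\qquad t>0 .
\]

For $0<s<t<s'$ we have
\[
1-e^{-b_n(s')\xi_n}-\frac{b_n(s')}{b_n(t)}\le\mathbb I\{b_n(t)\xi_n>1\}\le1-e^{-b_n(s)\xi_n}+e^{-b_n(s)/b_n(t)} .
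\]
As $V$ is slowly varying, $b_n(s')/b_n(t)\to0$ and $b_n(s)/b_n(t)\to\infty$. Letting $s,s'\to t$, we see that the conditional probability of $\{b_n(t)\xi_n>1\}$ tends to $e^{-t}$. This event is $\{\ell(q(n))V(1/\xi_n)>t\}$.
\end{proof}

\section{Two examples}\label{ex}

Theorem~\ref{T3} removes condition (iv) from the theorem of \cite{VDT}. We show that neither half of (iii) can then be removed. In both examples $\bu=\one$, conditions (i) and (ii) hold, and $\Phi$ is regularly varying.

\medskip
\textbf{Example 1.} This is a Bellman--Harris process with long life lengths, as in \cite{V79}, written as a process with countably many types. Let $p_k>0$ for $k\ge2$, with $\sum p_k=1$ and $\sum kp_k<\infty$.
\begin{itemize}
\item A particle of type $1$ has one child, whose type is $k$ with probability $p_k$.
\item A particle of type $k\ge3$ has one child, of type $k-1$.
\item A particle of type $2$ has two children of type $1$ or no children, with equal probabilities.
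\end{itemize}
Then $\Pb(L=k)=p_k$, $\beta=\E L$, $v_j=\Pb(L\ge j)/\beta$ and $\beta\Phi(x)=\Psi(x)=x^2/2$. The second half of (iii) holds.

If $\Pb(L>n)\sim n^{-\theta}$ with $1<\theta<2$, then Theorem~\ref{T2} gives $Q_i(n)\sim\sqrt2\,n^{-\theta/2}$. So the survival probability is not regularly varying of index $-1$. If instead $\Pb(L>n)\sim cn^{-2}$, then Theorem~\ref{T1} applies with $A^2-A=c/(2\beta^2)$, and the limit law has an atom at zero.

\medskip
\textbf{Example 2.} Here $L\le2$, and (iv) and the first half of (iii) hold. Nevertheless there is no nontrivial Yaglom limit.

Fix $\alpha\in(0,1)$ and $R>1$. Let $S$ be the set of integers $k\ge2$ that belong to $\bigcup_{j\ge0}[R^{2j},R^{2j+1})$. Put $p_k=ck^{-2-\alpha}$ for $k\in S$, and $p_k=2ck^{-2-\alpha}$ for the other $k\ge2$. Choose $c>0$ so small that $p_1:=1-\sum_{k\ge2}kp_k>0$.
\begin{itemize}
\item A particle of type $1$ has $k$ children of type $k$ with probability $p_k$, $k\ge1$, and otherwise has none.
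\item A particle of type $k\in S$ has $k$ children of type $1$ with probability $1/k$, and otherwise has none.
\item A particle of any other type has exactly one child, of type $1$.
\end{itemize}
Then $\beta=2-p_1$ and $v_k=kp_k/\beta$ for $k\ge2$. We have $M_{ij}\le\beta v_j$ and $M_{1j}\ge p_1v_j$, which gives (iv) and the first half of (iii).

Let $\phi_k(x)=(1-x)^k-1+kx$ and $\phi(t)=e^{-t}-1+t$. Direct computation gives
\[
\beta\Phi(x)=2c\sum_{k\ge2}k^{-2-\alpha}\phi_k(x)\sim2c\,x^{1+\alpha}\int_0^\infty\phi(t)t^{-2-\alpha}dt .
\]
Given that the initial particle has $k\in S$ children, the conditional mean of $(1-x)^\nu-1+\nu x$ is $\phi_k(x)+\phi_k(z_k)$, where $z_k=(1-(1-x)^k)/k\le x$. Therefore
\[
\beta\Phi(x)-\Psi(x)=c\sum_{k\in S}k^{-2-\alpha}\big(\phi_k(x)-\phi_k(z_k)\big)\in[0,\beta\Phi(x)/2].
\]

Put $\Delta(t)=\phi(t)-\phi(1-e^{-t})>0$ and $E=\bigcup_{j\in\mathbb Z}[R^{2j-1/2},R^{2j+1/2})$. Since $\phi_k(x)\le\min(kx,k^2x^2)$, we may pass to the limit in the Riemann sums. Along $x=R^{-2j-1/2}$, $j\to\infty$,
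\[
\frac{\beta\Phi(x)-\Psi(x)}{x^{1+\alpha}}\to c\int_E\Delta(t)t^{-2-\alpha}dt .
\]
Along $x=R^{-2j-3/2}$ the limit is the same integral taken over $(0,\infty)\setminus E$. For large $R$, the interval $[R^{-1/2},R^{1/2})\subset E$ carries more than half of the total integral, so the two limits differ.

Thus $\Psi(x)/x^{1+\alpha}$ is bounded away from $0$ and $\infty$ but is not slowly varying. Condition \eqref{S} fails, and by Theorem~\ref{T1} so does statement (a).

\end{document}
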